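\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tc}{\tau_{\rm cons}}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Coexistence and fast consensus for nonlinear voter models on random sparse digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study voter models with nonlinear flip rates on the directed and undirected configuration models with bounded degrees. In the $q$-voter model a vertex flips at rate equal to the $q$-th power of its fraction of discordant edges. For $q=1$ consensus is known to take time of order $n$. We prove that this value is a critical point. For every fixed $q<1$ both opinions survive for a time exponential in $n$. For fixed $q>1$ close to $1$, consensus is reached in time $O(\log n)$ from every initial configuration, and in a random initial configuration a bias of $n^{-1/2+\delta}$ decides the winner. The results for $q>1$ follow from a general theory of small perturbations of the voter model whose strength does not vanish with $n$. This theory also gives an exponential lifetime for the latent voter model. Its geometric input is a dimension-free $\ell^p$ spectral gap for random digraphs.
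\end{abstract}

\section{Introduction}

In the voter model each vertex of a graph holds one of two opinions and copies a random neighbour at rate one. On sparse random graphs with $n$ vertices its behaviour is now known in detail. Consensus takes time of order $n$, both on random regular graphs and on the directed configuration model \cite{CCC,ACHQ}. The density of discordant edges falls in bounded time to a plateau, which it leaves only on the time scale $n$. This was proved for random regular graphs in \cite{ABHHQ} and for random digraphs by Capannoli \cite{Cap}. All these results use that the flip rate of a vertex is \emph{linear} in its number of discordant edges, which makes the process dual to coalescing random walks.

As a description of how individuals respond to disagreement, linearity is a very special assumption, and one would like to know how much depends on it. The standard test case is the $q$-voter model, in which the flip rate is the $q$-th power of the fraction of disagreeing neighbours \cite{AS,CMP}. Mean-field and pair approximations predict a sharp change at $q=1$, with long-lived coexistence for $q<1$ and consensus in logarithmic time for $q>1$; see for instance \cite{RVSG}.

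The closest rigorous work comes from the theory of voter model perturbations of Cox, Durrett and Perkins \cite{CDP}. On finite graphs it has been developed for perturbations that vanish as $n\to\infty$, beginning with \cite{CD}. In that regime Agarwal, Simper and Durrett \cite{ASD} treated the $q$-voter model on the three-dimensional torus, and Huo and Durrett \cite{HD} treated the latent voter model of \cite{LSB} on the configuration model. Both papers prove coexistence for every power of $n$, and \cite{HD} predicts an exponential lifetime. Rules far from the voter model have been analysed by other methods. Examples are two-sample voting on strong expanders \cite{CER} and a biased nonlinear dynamics on random digraphs \cite{CCMQ}.

\subsection*{Our contribution}
We prove the predicted transition at $q=1$, with $q$ fixed as $n\to\infty$, on the random digraphs of \cite{Cap} and on the undirected configuration model, including random regular graphs. Exponential coexistence holds for all $q<1$. Logarithmic consensus holds for $q$ in an interval $(1,1+\e_0]$ and for every initial configuration, including perfectly balanced ones. We identify the constant in front of $\log n$ to first order in $q-1$. On digraphs it is explicit, and it involves the discordance plateau of \cite{Cap}.

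Near $q=1$ the results are special cases of theorems on arbitrary local perturbations of small fixed strength $\e$. As in \cite{CDP}, the density follows an ordinary differential equation. At fixed $\e$, however, the error in this approximation does not vanish with $n$. The equation therefore says nothing near its equilibria, which is where the process spends almost all of its time. Our main technical result is that the \emph{linearised} equation governs the difference of two coupled copies, with a small relative error, even when they differ at a single vertex.

We do not treat $q>1$ far from $1$, or unbounded degrees.

\subsection*{Outline}
Section \ref{s:models} defines the models and states the results. Section \ref{s:prelim} contains the geometric estimates and the dual processes. Section \ref{s:proof} proves the theorems, passing from bounded to logarithmic and then to exponential time scales.

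\section{Models and results}\label{s:models}

\subsection{Nonlinear voter models}
Let $G=([n],E)$ be a strongly connected digraph, possibly with loops and multiple edges. An undirected graph is viewed as a digraph by replacing each edge with two opposite ones. Let $P(x,y)$ be the number of edges from $x$ to $y$ divided by the out-degree $d_x^+$. Let $\pi$ be the stationary law of $P$, and put $H_t=e^{t(P-I)}$. We identify $\eta\in\{0,1\}^{[n]}$ with its set of ones. The fraction of discordant edges out of $x$ is
\[
\psi_x(\eta)=\sum_yP(x,y)\one\{\eta(y)\ne\eta(x)\}.
\]
We consider processes $(\eta_t)$ in which $x$ flips at rate $c(x,\eta)$. We write $\P_\eta$ for the law started from $\eta$, and $\P_u$ for the law started from i.i.d.\ Bernoulli$(u)$ opinions. The \emph{density} is $u_t=\pi(\eta_t)$, and $\tc$ is the first time at which $\eta_t$ is constant.

The \emph{$q$-voter model} has $c(x,\eta)=\psi_x(\eta)^q$, and $q=1$ is the voter model. More generally, fix $r\ge1$ and let $B_x$ be the set of vertices reachable from $x$ in at most $r$ steps. A \emph{perturbation of strength $\e$} has rates
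\begin{equation}\label{e:rates}
c(x,\eta)=\psi_x(\eta)+\e h(x,\eta)\ge0 .
\end{equation}
Here $|h|\le1$, and $h(x,\eta)$ depends only on $\eta|_{B_x}$ and vanishes when $\eta|_{B_x}$ is constant. The function $h$ may depend on $G$ and $\e$. The model is \emph{attractive} if $c(x,\cdot)$ is increasing on $\{\eta(x)=0\}$ and decreasing on $\{\eta(x)=1\}$. It is \emph{symmetric} if $c(x,\eta)=c(x,1-\eta)$.

The drift of $u_t$ is $\e\bb(\eta_t)$, where
\[
\bb(\eta)=\sum_x\pi(x)(1-2\eta(x))h(x,\eta).
\]
Following \cite{CDP}, we average it over the local equilibrium of the voter model. Put
\[
f_{n,\e}(u)=\E_u^{\rm voter}[\bb(\eta_{\log n})].
\]
This is a polynomial of degree at most $\max_x|B_x|$ that vanishes at $0$ and $1$. A family of perturbations has \emph{reaction function} $f$ if
\[
\lim_{\e\to0}\limsup_{n\to\infty}\ \sup_{[0,1]}|f_{n,\e}-f|=0 .
\]

\subsection{Configuration models}
In the directed configuration model (DCM), vertex $x$ has $d_x^+$ tails and $d_x^-$ heads, with $m=\sum_x d_x^+=\sum_x d_x^-$. Tails are matched to heads uniformly at random. In the configuration model (CM), vertex $x$ has $d_x$ stubs, and the stubs are paired uniformly. The abbreviation w.h.p.\ refers to the law of the graph.

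\begin{assumption}\label{a:deg}
For some fixed $\Delta$, we have $2\le d_x^\pm\le\Delta$ in the DCM and $3\le d_x\le\Delta$ in the CM. The empirical law of the degrees (of the pairs $(d_x^-,d_x^+)$ in the DCM) converges.
\end{assumption}

These graphs are simple with probability bounded away from zero. Our results therefore also hold for uniform simple graphs with the given degrees. The theorems on perturbations use only the following properties, where $\|g\|_p^p=\frac1n\sum_x|g(x)|^p$.

\begin{assumption}\label{a:gap}
All in- and out-degrees are at most $\Delta$, and $\pi(x)=n^{-1+o(1)}$ uniformly in $x$. There are constants $p\in[2,\infty)$ and $K,\gamma>0$ such that
\begin{equation}\label{e:gap}
\|H_tg-\pi(g)\|_p\le Ke^{-\gamma t}\|g\|_p\qquad\text{for all }t\ge0,\ g:[n]\to\mathbb R .
\end{equation}
\end{assumption}

This holds with $p=2$ for every undirected expander family of bounded degree. For the DCM, the mixing time and the second eigenvalue were studied in \cite{BCS,Coste}. We need the following estimate, whose constants do not depend on $n$.

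\begin{proposition}\label{p:gap}
Under Assumption \ref{a:deg}, the DCM and the CM satisfy Assumption \ref{a:gap} w.h.p., with $p,K,\gamma$ depending only on $\Delta$.
\end{proposition}

Let $\mathcal T$ be the limiting tree, with root $o$. For the DCM it is the out-directed Galton--Watson tree with offspring law $\mu^+(d)=\lim\sum_x\frac{d_x^-}m\one\{d_x^+=d\}$. For the CM it is the local limit seen from a degree-biased vertex. For $\omega:[0,1]\to\mathbb R$ with $\omega(0)=0$, define
\begin{equation}\label{e:F}
F_\omega(u)=\lim_{t\to\infty}\E^{\mathcal T,\rm voter}_u\big[(1-2\eta_t(o))\,\omega(\psi_o(\eta_t))\big],
\end{equation}
where the expectation includes the tree. For $\omega(s)=s\log(1/s)$ put
\[
\lambda_0=F_\omega'(0),\qquad\lambda_*=-F_\omega'(1/2),\qquad\Theta=\frac1{\lambda_0}+\frac1{2\lambda_*}.
\]
Both $\lambda_0$ and $\lambda_*$ are positive, by Lemma \ref{l:F} below.

\subsection{Main results}

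\begin{theorem}\label{t:q}
Consider the $q$-voter model on the DCM or the CM under Assumption \ref{a:deg}, and let $\delta>0$.
\begin{enumerate}
\item For every $q\in(0,1)$ there is $c>0$ such that, w.h.p.,
\[
\P_\eta(\tc\le e^{cn})\le e^{-cn}\qquad\text{for all $\eta$ with }\delta n\le|\eta|\le(1-\delta)n .
\]
\item There is $\e_0>0$ such that for every fixed $q\in(1,1+\e_0]$ the following quantities tend to zero in probability:
\begin{align*}
&\max_\eta\P_\eta\big((q-1)\tc>(\Theta+\delta)\log n\big),\\
&\P_{1/2}\big((q-1)\tc<(\Theta-\delta)\log n\big),\\
&\P_u\big(|(q-1)\tc-\lambda_0^{-1}\log n|>\delta\log n\big)&&\text{for }\delta\le|u-\tfrac12|\le\tfrac12-\delta,\\
&\P_u(\text{consensus is reached on }0)&&\text{for }u\ge\tfrac12+n^{-1/2+\delta}.
\end{align*}
\end{enumerate}
\end{theorem}

The exponent $1/2$ in the last line is optimal, because a bias $o(n^{-1/2})$ changes the initial law by $o(1)$ in total variation.

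\begin{remark}[Explicit constants on digraphs]\label{r:explicit}
Let $\rho=\sum_d\mu^+(d)/d$ and $\chi=(1-\sqrt{1-\rho})/\rho$. The discordance plateau found in \cite{Cap} is $2u(1-u)(1-\chi n/m)$. On the DCM the same number $\chi$ determines every $F_\omega$:
\begin{equation}\label{e:explicit}
F_\omega=\sum_d\mu^+(d)\big[(1-\chi)\Phi_{d,d}+\chi\,\Phi_{d,d-1}\big],
\end{equation}
where $\Phi_{d,l}(u)=(1-u)\,\E\,\omega({\rm Bin}(l,u)/d)-u\,\E\,\omega({\rm Bin}(l,1-u)/d)$. In particular
\[
\lambda_0=\sum_d\mu^+(d)\big[(1-\chi)\log d+\chi(1-1/d)\log(d-1)\big].
\]
If all out-degrees equal $2$, then $\Theta=2/((\sqrt2-1)\log2)$.
\end{remark}

For the next two theorems, fix a sequence of digraphs satisfying Assumption \ref{a:gap} and a family of perturbations with reaction function $f$. Let $U_s(u)$ solve $\dot U=f(U)$ with $U_0=u$.

\begin{theorem}\label{t:ode}
Let $T,\delta>0$ and $a\in(0,1)$. For every small enough $\e>0$ there is $c>0$ such that, for large $n$ and every initial configuration, each of the following holds with probability at least $1-e^{-cn}$.
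\begin{enumerate}
\item $|u_{s/\e}-U_s(u_0)|\le\delta$ for all $s\le T$.
\item If $f(a)>0$ and $u_0\ge a$, then $u_t\ge a-\delta$ for all $t\le e^{cn}$. If $f(a)<0$ and $u_0\le a$, then $u_t\le a+\delta$ for all $t\le e^{cn}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:log}
Put $\lambda_0=-f'(0)$ and $\lambda_1=-f'(1)$, and let $\delta>0$ and $a\in(0,1)$. For every small enough fixed $\e>0$, each of the following holds with probability tending to one, uniformly in the initial configuration.
\begin{enumerate}
\item Suppose $\lambda_0>0$ and $f<0$ on $(0,a]$. If $u_0\le a$, then consensus is reached on $0$ and $\e\tc\le(\lambda_0^{-1}+\delta)\log n$. If also $u_0\ge\delta$, then $\e\tc\ge(\lambda_0^{-1}-\delta)\log n$. The same holds with the two opinions exchanged.
\item Suppose the model is attractive, and the zeros of $f$ in $[0,1]$ are $0<v<1$, all simple, with $\lambda_*=f'(v)>0$. Then from every initial configuration
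\[
\e\tc\le(\Theta+\delta)\log n,\qquad\Theta=\frac1{2\lambda_*}+\frac1{\min(\lambda_0,\lambda_1)} .
\]
\item Suppose in addition that the model is symmetric. Under $\P_{1/2}$ we have $\e\tc\ge(\Theta-\delta)\log n$. Under $\P_u$ with $u\ge\frac12+n^{-1/2+\delta}$, consensus is reached on $1$.
\end{enumerate}
\end{theorem}

In the \emph{latent voter model}, a vertex that has just changed opinion ignores its clock for an exponential time of mean $\e$. We obtain the exponential lifetime predicted in \cite{HD}, for fixed small latency.

\begin{corollary}\label{c:latent}
Under Assumption \ref{a:deg}, consider the latent voter model or the $(1-\e)$-voter model on the DCM or the CM. For each $\delta>0$ there is $T$ such that, for every small fixed $\e$, the following holds w.h.p.\ for some $c>0$. From every state with $\delta\le u_0\le1-\delta$, with probability at least $1-e^{-cn}$,
\[
|u_t-\tfrac12|\le\delta\qquad\text{for all }T/\e\le t\le e^{cn}.
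\]
\end{corollary}

\section{Preliminaries}\label{s:prelim}

Constants $C,c$ may change from line to line. Unless stated otherwise, they do not depend on $n$, on $\e$ or on the initial state. The exception is $c$ in $e^{\pm cn}$, which may depend on every parameter other than $n$. Terms $o(1)$ refer to $n\to\infty$ with all other parameters fixed. We write $g(A)=\sum_{x\in A}g(x)$ and $\pi_{\max}=\max_x\pi(x)$.

\subsection{Structure of the graph}

\begin{lemma}\label{l:sparse}
For every $\theta\in(0,1)$ there is $\sigma>0$ such that, in both models, w.h.p.\ every set $W$ with $|W|\le\sigma n$ spans at most $(1+\theta)|W|$ edges. In the CM each undirected edge is counted once.
\end{lemma}

\begin{proof}
Let $|W|=s\le\sigma n$ and $l=\lfloor(1+\theta)s\rfloor+1$. Choose $l$ stubs of $W$ and match them one at a time. This shows that $W$ spans at least $l$ edges with probability at most $2^{\Delta s}(\Delta s/n)^l$. The sum over $W$ is at most $\sum_{1\le s\le\sigma n}(C(s/n)^\theta)^s$, which is $o(1)$ for small $\sigma$.
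\end{proof}

\begin{lemma}\label{l:exp}
For every $\delta>0$ there is $c>0$ such that, in the DCM, w.h.p.\ at least $cn$ edges leave every set $W$ with $\delta n\le|W|\le(1-\delta)n$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sparse} with $\theta=1/2$, we may assume that at least $|W'|/2$ edges leave every set $W'$ with $|W'|\le\sigma n$. Suppose $W$ violates the claim. Let $\mathcal D$ be the set of tails of the edges leaving $W$, and choose $W_0\subset W$ of size $\lceil3cn\rceil$. Let $W'\subset W$ be the set reachable from $W_0$ without using tails in $\mathcal D$. Fewer than $cn$ edges leave $W'$, so $|W'|>\sigma n$.

Now fix $W_0$ and $\mathcal D$ in advance. Explore $W'$ by matching its tails outside $\mathcal D$, one at a time, to the successive entries of a uniform ordering of the heads. In the situation above, the exploration stops at a step $j$ with $\sigma n\le j\le m-2\delta n$. At that step, the vertices owning one of the first $j$ heads have at most $j+cn$ tails in total.

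Put $y=j/m$. Every vertex has at least two heads, so the expected number of such tails is at least
\[
m(1-(1-y)^2)=j+my(1-y).
\]
Since $y$ is bounded away from $0$ and $1$, Azuma's inequality bounds the probability of stopping in this way by $e^{-c_1n}$, with $c_1$ independent of small $c$. For small $c$ there are at most $e^{c_1n/2}$ triples $(W_0,\mathcal D,j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
The CM is w.h.p.\ an expander \cite[Lemma 5.3]{BKW}, and $\pi$ is proportional to the degree. Cheeger's inequality gives the claim with $p=2$. The DCM is w.h.p.\ strongly connected, with $(\log n)^{-C}\le n\pi(x)\le(\log n)^C$ for all $x$ \cite[Theorems 1.1, 1.3 and 1.5]{CQ}. It remains to prove \eqref{e:gap} for the DCM. Fix $p_0\ge1$ with $\Delta^{1/p_0}<2$, and let $p=2p_0$.

\emph{Step 1: small sets.} Consider a subgraph whose components have at most one cycle each, ignoring orientations. Its edges can be assigned to endpoints so that each vertex owns at most one edge. Write the corresponding part of $P$ as $P_1+P_2$, where $P_1$ contains the edges owned by their source and $P_2$ the others. A vertex entered by an edge of $P_2$ owns that edge, so $P_2P_1=0$.

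The row and column sums of $P_1$ are at most $1/2$ and $\Delta/2$. Those of $P_2$ are at most $1$ and $1/2$. By interpolation, both have norm at most $\alpha=\max(\Delta^{1/p_0}/2,\,2^{-1/p_0})<1$ on $\ell^{p_0}$. Hence $(P_1+P_2)^l=\sum_{j=0}^lP_1^jP_2^{l-j}$ has norm at most $(l+1)\alpha^l$.

Given $W$, the set $W^+$ of vertices that reach $W$ within $l$ steps has size at most $\Delta^{l+1}|W|$. If $|W|/n$ is small, apply Lemma \ref{l:sparse} to the components of $W^+$. It shows that deleting at most $\theta|W^+|$ edges leaves a subgraph of the above kind. The deletion changes $P^l\one_W$ at no more than $\theta\Delta^{2l+2}|W|$ vertices. Choosing $l$, then $\theta$, then $\sigma$, we obtain
\[
\sum_x(P^l\one_W(x))^{p_0}\le16^{-p}|W|\qquad\text{whenever }|W|\le\sigma n .
\]

\emph{Step 2: small supports.} Let $g\ge0$ be supported on at most $\sigma n$ vertices. Fix $x$, and put
\[
W_j=\{2^{j-1}<g\le2^j\},\qquad w_j=P^l\one_{W_j}(x),\qquad N^p=\sum_{j\in\mathbb Z}2^{jp}w_j^{p_0}.
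\]
Then $w_j\le\min(1,N^24^{-j})$, so $P^lg(x)\le\sum_j2^jw_j\le4N$. Summing over $x$ and using Step 1 gives $\|P^lg\|_p\le\frac12\|g\|_p$. The same bound follows for signed $g$.

\emph{Step 3: decomposition.} Any $g$ splits as $g'+g''$, where $g'=g\one\{|g|>\sigma^{-1/p}\|g\|_p\}$ is supported on at most $\sigma n$ vertices. Put $g_0=g$ and $g_{i+1}=P^lg_i'$. Then
\begin{equation}\label{e:dec}
P^{lj}g=g_j+\sum_{i<j}P^{l(j-i)}g_i'',\qquad\|g_j\|_p\le2^{-j}\|g\|_p,\qquad\sum_i\|g_i''\|_\infty\le2\sigma^{-1/p}\|g\|_p .
\end{equation}
So the powers of $P$ are uniformly bounded on $\ell^p$. The same follows for $H_t$ and for its limit $\Pi:g\mapsto\pi(g)$. In particular $\pi(W)\le C(|W|/n)^{1/p}$ for every $W$.

\emph{Step 4: bounded functions.} Let $\kappa_t=\sup_{\|g\|_\infty\le1}\|(H_t-\Pi)g\|_p$. We show that $\kappa_t$ is w.h.p.\ as small as we wish once the constant $t$ is large.

Let $Z_j=\{x:n\pi(x)\ge\Delta^{-j}/2\}$. Since $\pi(Z_0)\ge1/2$, Step 3 gives $|Z_0|\ge cn$. The out-neighbours of $Z_j$ lie in $Z_{j+1}$. By Lemma \ref{l:exp}, for each $\delta_1>0$ there is $j=j(\delta_1)$ with $|Z_j|\ge(1-\delta_1)n$.

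Let $\|g\|_\infty\le1$ and $g_s=H_sg$. By stationarity,
\[
-\tfrac{d}{ds}\pi(g_s^2)=\sum_{x,y}\pi(x)P(x,y)(g_s(x)-g_s(y))^2 .
\]
The right side is therefore at most $1/t$ for some $s\le t$. For this $s$, the Cauchy--Schwarz inequality on the edges out of $Z_j$ gives
\[
\frac1n\sum_{(x,y)\in E}|g_s(x)-g_s(y)|\le2\Delta\delta_1+C(\delta_1)t^{-1/2}.
\]
Let $b$ be a median of $g_s$. Apply the co-area formula, and Lemma \ref{l:exp} to the level sets of $g_s$. For any $\delta>0$ this yields
\[
\|g_s-b\|_1\le2\delta+c(\delta)^{-1}\big(2\Delta\delta_1+C(\delta_1)t^{-1/2}\big).
\]
This is small if we choose $\delta$, then $\delta_1$, then $t$. As $g_s$ is bounded, $\|g_s-b\|_p$ is small too. Finally, $(H_t-\Pi)g=(H_{t-s}-\Pi)(g_s-b)$, and Step 3 bounds the operator.

\emph{Step 5.} A Poisson$(t)$ law and its shift by $lj$ are at total variation distance $O(lj/\sqrt t)$. Hence $\|H_t-H_tP^{lj}\|_{p\to p}\le Clj/\sqrt t$. By \eqref{e:dec},
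\[
\|H_t-\Pi\|_{p\to p}\le Clj/\sqrt t+C2^{-j}+2\sigma^{-1/p}\kappa_t .
\]
This is at most $1/2$ for suitable constants $j$ and $t$. Since $H_t-\Pi$ is a bounded semigroup, \eqref{e:gap} follows.
\end{proof}

From now on Assumption \ref{a:gap} is in force. Results for deterministic sequences transfer to the random graphs by passing to almost surely convergent subsequences. Taking $t=0$ in \eqref{e:gap}, and then $g=\one_{\{y\}}$, gives
\begin{equation}\label{e:heat}
|\pi(g)|\le C\|g\|_p,\qquad H_t(x,y)\le\pi(y)+Ke^{-\gamma t}.
\end{equation}
Define $Bg(x)=g(B_x)$, and let $k=\max_x|B_x|$. The operator $B$ is bounded on $\ell^p$. Also $\pi B\le C\pi$, because $B\le\sum_{j\le r}\Delta^jP^j$.

\subsection{Graphical representation and branching dual}
We may assume that $0\le h\le1$, and that $h$ itself is attractive when the model is. To see this, write
\[
c=(1-2\Delta\e)\psi+\e(h+2\Delta\psi).
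\]
Since $\psi_x$ is either $0$ or at least $1/\Delta$, the last bracket is nonnegative, and it is attractive if $c$ is. The term $2\Delta\psi$ does not contribute to $\bb$. It remains to rescale $h$ and $\e$ by a constant, and time by $1-2\Delta\e$, which does not affect the theorems.

At rate one, $x$ receives an \emph{arrow} and copies a vertex with law $P(x,\cdot)$. At rate $2\e$ it receives a \emph{mark} $(i,\upsilon)$, uniform on $\{0,1\}\times[0,1]$. The mark sets $\eta(x)=i$ if $\eta(x)\ne i$ and $\upsilon\le h(x,\eta)$. This construction couples all initial states, and it preserves order in the attractive case.

Trace back from $(y,t)$ the set $D_s^y$ of vertices whose opinions at time $t-s$ may matter. An arrow moves an element to its target, and a mark at an element $x$ adds $B_x$. This set is dominated by a branching random walk in which particles jump according to $P$, and a particle at $x$ is replaced at rate $2\e$ by one particle at each site of $B_x$. Put
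\[
Q_s=e^{s(P-I+4\e B)} .
\]
Then $Q_s\ge H_s$ and $\pi Q_s\le e^{C\e s}\pi$. For $g\ge0$ we claim that
\begin{equation}\label{e:two}
\E\, g(D_s^y)\le Q_sg(y),\qquad\E\big[|D_s^y|\,g(D_s^y)\big]\le ke^{2\e ks}Q_sg(y).
\end{equation}
Indeed, the mean kernel of the branching walk is at most $\tilde Q_s=e^{s(P-I+2\e B)}$, and its mean population is at most $e^{2\e ks}$. Let $w_s(y)$ be the analogue for the branching walk of the second expectation. Its backward equation gives
\[
\partial_sw_s\le(P-I+2\e B)w_s+2\e ke^{2\e ks}B\tilde Q_sg .
\]
The claim follows from Duhamel's formula, since $\int_0^s\tilde Q_{s-s'}\,2\e B\,\tilde Q_{s'}\,ds'\le Q_s-\tilde Q_s$.

\begin{lemma}\label{l:flat}
Let $g_t\ge0$ satisfy $|\partial_tg_t-(P-I)g_t|\le C_0\e Bg_t$. For small $\e$,
\[
|\partial_t\pi(g_t)|\le C\e\pi(g_t),\qquad\|g_t-\pi(g_t)\|_p\le C\e\pi(g_t)+Ce^{-\gamma t/2}\|g_0\|_p .
\]
Consequently
\begin{equation}\label{e:Q}
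Q_t(y,z)\le C\big(e^{-\gamma t/2}+e^{C\e t}n^{-1/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\pi B\le C\pi$. Let $a_t=\|g_t-\pi(g_t)\|_p$. Duhamel's formula and \eqref{e:gap} give
\[
a_t\le Ke^{-\gamma t}\|g_0\|_p+C\e\int_0^te^{-\gamma(t-s)}(a_s+\pi(g_s))\,ds .
\]
Now use $\pi(g_s)\le e^{C\e(t-s)}\pi(g_t)$ and Gronwall's lemma. For \eqref{e:Q}, take $g_t=Q_t\one_{\{z\}}$, and use $\|g_t\|_\infty\le n^{1/p}\|g_t\|_p$ and $n^{1/p}\pi_{\max}\le n^{-1/3}$.
\end{proof}

Say that a function $F$ has \emph{profile} $\ell$ if changing the state of one vertex $z$ changes $F$ by at most $\ell(z)$. By \eqref{e:two}, the function $\eta\mapsto\E_\eta F(\eta_s)$ then has profile $\ell Q_s$.

\begin{lemma}\label{l:conc}
Let $\e\le1$. Then $\Var_\eta(u_t)\le3te^{C\e t}\pi_{\max}$. Moreover, fix $T,\delta>0$, and let $F$ be either the density or a function with profile at most $C/n$. Then, uniformly in $\eta$ and $t\le T$,
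\[
\P_\eta\big(|F(\eta_t)-\E_\eta F(\eta_t)|>\delta\big)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
Each vertex is updated at rate at most $3$. So the Doob martingale of $F(\eta_t)$ has jumps at most $\sup_{s\le t}\|\ell Q_s\|_\infty$, and predictable quadratic variation at most
\begin{equation}\label{e:qv}
3\int_0^t\sum_z(\ell Q_s(z))^2\,ds .
\end{equation}
Taking $\ell=\pi$ gives the variance bound. If $\ell\le C/n$, then $\ell Q_s\le Ce^{Cs}/n$, and Freedman's martingale inequality gives the tail bound. Finally, let $\mu$ be the uniform law. By \eqref{e:gap}, $\pi(\eta)$ differs from $\mu H_R(\eta)$ by at most $Ke^{-\gamma R}$. The latter function has profile at most $e^{\Delta R}/n$, and we take $R$ large.
\end{proof}

Let $\zeta_t=(\eta_t,\eta_t')$ be two coupled copies with deterministic initial states. Put $\xi_t=|\eta_t'-\eta_t|$ and $m_t=\E\xi_t$. The next bound is proportional to the discrepancy, which is what allows us to follow very small discrepancies.

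\begin{lemma}\label{l:cov}
If $F$ is a function of the pair with profile $\ell$, then
\[
|\Cov(\xi_t(y),F(\zeta_t))|\le C\int_0^t\|\ell Q_s\|_\infty\,e^{C\e s}\,Q_sBm_{t-s}(y)\,ds .
\]
\end{lemma}

\begin{proof}
Let $F_s(\zeta)=\E_\zeta F(\zeta_s)$ and $G_s(\zeta)=\E_\zeta\xi_s(y)$. The covariance is the expected bracket of the two Doob martingales. That is, it is the integral over $s$ of the expected sum, over possible updates of $\zeta_{t-s}$, of the rate times the product of the increments of $F_s$ and $G_s$.

An update at $z$ changes $F_s$ by at most $\|\ell Q_s\|_\infty$. It can affect the discrepancy at $y$ a time $s$ later only if $z\in D_s^y$, and only if $D_s^y$ meets the discrepancy set before or after the update. The update can add $z$ to the current discrepancy set $\xi$ only when $B\xi(z)\ge1$. So $G_s$ changes by at most
\[
\E\big[\one\{z\in D_s^y\}\,\xi(D_s^y)\big]+\P(z\in D_s^y)\,B\xi(z).
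\]
By \eqref{e:two}, the sum over $z$ is at most $Ce^{C\e s}Q_sB\xi(y)$.
\end{proof}

\subsection{Coalescing random walks}
Write $\eta^A=\prod_{z\in A}\eta(z)$, and expand
\[
(1-2\eta(x))h(x,\eta)=\sum_{\emptyset\ne A\subset B_x}\beta_{x,A}\,\eta^A,\qquad|\beta_{x,A}|\le2^k .
\]
For a function $\Phi$ of sets, put $\langle\Phi\rangle=\sum_{x,A}\pi(x)\beta_{x,A}\Phi(A)$. Thus $\bb(\eta)=\langle\eta^A\rangle$. We will use repeatedly that
\begin{equation}\label{e:avg}
|\Phi(A)|\le H_sg(A)\ \text{ for all }A\quad\Longrightarrow\quad|\langle\Phi\rangle|\le C\pi(g).
\end{equation}

Let $A_t$ be the set of positions of coalescing walks started from $A$, where $|A|\le k$, and let $\mathcal C$ be its generator. We build $A_t$ from independent walks $(X^z)_{z\in A}$ by removing the one with the larger label when two surviving walks meet. The voter part of the generator maps $\eta^A$ to $\mathcal C\eta^A$. The perturbation adds a term of size $O(\e)$ that depends only on the opinions in $\bigcup_{z\in A}B_z$. Hence
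\begin{gather}
\partial_t\E\eta_t^A=\mathcal C\,\E\eta_t^A+O(\e),\label{e:mono}\\
|\partial_tg_t(A)-\mathcal Cg_t(A)|\le C\e\,Bm_t(A),\qquad\text{where }g_t(A)=\E\big[(\eta'_t)^A-\eta_t^A\big].\label{e:diff}
\end{gather}

Fix $S$. Two walks that meet stay together for a unit of time with probability at least $e^{-2}$. So \eqref{e:heat} gives
\begin{equation}\label{e:meet}
\P\big(\text{two of the $X^z$ coincide at some time in }[S,\log n]\big)\le Ce^{-\gamma S}+o(1).
\end{equation}
By duality $f_{n,\e}(u)=\langle\E u^{|A_{\log n}|}\rangle$. The polynomial $f^S(u)=\langle\E u^{|A_S|}\rangle$ therefore satisfies
\begin{equation}\label{e:fS}
\|f^S-f\|_{C^1[0,1]}\le Ce^{-\gamma S}+\iota(\e)+o(1),\qquad\text{where }\lim_{\e\to0}\iota(\e)=0 .
\end{equation}
Let $\tilde A$ be the set of positions at time $2S$ of the walks that survive at time $S$. Outside the event in \eqref{e:meet} we have $\tilde A=A_{2S}$. Moreover,
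\begin{equation}\label{e:ind}
\E[\eta^{\tilde A}\mid A_S]=\prod_{w\in A_S}H_S\eta(w).
\end{equation}

\begin{lemma}\label{l:F}
Let $h(x,\eta)=\omega(\psi_x(\eta))$ with $\omega(0)=0$. On the DCM and the CM, $f_{n,\e}\to F_\omega$ in probability. On the DCM, \eqref{e:explicit} holds. If $\omega$ is strictly concave, then the zeros of $F_\omega$ in $[0,1]$ are $0,\frac12,1$. They are simple, and $F_\omega'(0)>0>F_\omega'(\frac12)$.
\end{lemma}

\begin{proof}
By \eqref{e:meet} we may stop the walks at a large constant time. In the DCM we may also replace $\pi$ by $\mu H_R$, as in Lemma \ref{l:conc}. Up to arbitrarily small errors, the coefficients of $f_{n,\e}$ are then empirical averages of bounded functions of out-neighbourhoods. They converge by local convergence in probability \cite{vdH}. In the DCM, the out-tree seen by a walk that has made at least one jump has the law of $\mathcal T$. This identifies the limit as $F_\omega$.

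On the directed tree, walks from different children of $o$ never meet. The walk from $o$ can meet only the walk of the child to which it first jumps. Suppose they first meet after the leading walk has made $s$ jumps. There are $\frac1{s+1}\binom{2s}s$ admissible orders of the $2s+1$ jumps, and the second walk follows the first with averaged probability $\rho^s$. As in \cite{Cap}, the meeting probability is therefore
\[
\sum_{s\ge0}\frac1{s+1}\binom{2s}s2^{-2s-1}\rho^s=\chi<1,
\]
whatever the degree of $o$. This gives \eqref{e:explicit}.

On either tree, consider the final coalescence partition of $o$ and its children. Let $w_1,\dots,w_l$ be the fractions of the children that lie in the blocks not containing $o$. Put $\Omega(u)=\E\,\omega(\sum_iw_i\sigma_i)$, with $\sigma_i$ i.i.d.\ Bernoulli$(u)$. Then
\[
F_\omega(u)=u(1-u)\big(\Gamma(u)-\Gamma(1-u)\big),\qquad\Gamma(u)=\frac{\Omega(u)}u=\int_0^1\Omega'(su)\,ds .
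\]
The derivative $\Omega''$ is an expected sum, over pairs of distinct blocks, of mixed second differences of $\omega$. So it is strictly negative provided that $\P(l\ge2)>0$. On the directed tree this holds because $\chi<1$. On the undirected tree, with positive probability the walks from two children stay in their own branches forever, while the walk from $o$ enters a third branch and stays there. Hence $\Gamma'<0$ on $[0,1]$, which gives the remaining claims.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Short time scales}

\begin{proof}[Proof of Theorem \ref{t:ode}]
Fix $S$, let $t\ge2S$, and put $s=t-2S$. By \eqref{e:mono}, \eqref{e:meet} and \eqref{e:ind},
\[
\E\eta_t^A=\E\prod_{w\in A_S}H_S\eta_s(w)+O(e^{-\gamma S}+\e S)+o(1),
\]
where $A_S$ is independent of $\eta_s$. By \eqref{e:gap} and \eqref{e:heat}, every configuration satisfies $\pi(|H_S\eta-\pi(\eta)|)\le Ce^{-\gamma S}$. So by \eqref{e:avg} we may replace each factor by $u_s$, and obtain
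\[
\E\bb(\eta_t)=\E f^S(u_s)+O(e^{-\gamma S}+\e S)+o(1).
\]
Let $\bar u_t=\E u_t$, whose derivative is $\e\E\bb(\eta_t)$. For $t\le T/\e$, Lemma \ref{l:conc} and \eqref{e:fS} give
\[
\bar u_t=u_0+\e\int_0^tf(\bar u_{t'})\,dt'+(1+T)\,O\big(e^{-\gamma S}+\e S+\iota(\e)\big)+o(1).
\]
Choose $S$ large and then $\e$ small. Gronwall's lemma gives $|\bar u_t-U_{\e t}(u_0)|\le\delta/4$ for $t\le T/\e$.

Now apply Lemma \ref{l:conc} on a time grid of small constant mesh $\theta$. With probability $1-e^{-cn}$, at most $4\theta n$ vertices are updated between any two consecutive grid points. By \eqref{e:heat} their total $\pi$-mass is $O(\theta^{1/p})$. This proves (1).

If $f(a)>0$ and $u\ge a$, then $U_s(u)\ge a$ for all $s$, and $U_1(u)\ge U_1(a)>a$. Apply (1) with $T=1$ and tolerance $\min(\delta,U_1(a)-a)$. With probability $1-e^{-cn}$, the density stays above $a-\delta$ up to time $1/\e$, and is at least $a$ at that time. Repeating this $e^{cn/2}$ times proves (2). The case $f(a)<0$ is symmetric.
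\end{proof}

\begin{proof}[Proof of Corollary \ref{c:latent}]
The $(1\mp\e)$-voter model has the form \eqref{e:rates} with $h=\pm\psi\log(1/\psi)+O(\e)$. For $q=1-\e$ the claim therefore follows from Theorem \ref{t:ode} and Lemma \ref{l:F}.

For the latent model, we check that the preceding proof applies with $h=\psi(1-\psi)$. The tail bound of Lemma \ref{l:conc} holds with the same proof, because the rates are bounded and local. Let $a_t(x)$ indicate that $x$ is latent. Then $\E a_t(x)\le\e+e^{-t/\e}$, so \eqref{e:mono} holds for $t\ge1$. With $R_x(\eta)=P\eta(x)-\eta(x)$, we have
\[
\partial_t\bar u_t=-\sum_x\pi(x)y_x(t),\qquad y_x(t)=\E[a_t(x)R_x(\eta_t)].
\]
Vertices with loops have total mass $o(1)$ w.h.p. If $x$ has no loop, then just after a flip at $x$ from the configuration $\eta$, the value of $R_x$ is $-(1-2\eta(x))(1-\psi_x(\eta))$. Such flips occur at rate $(1-a_t(x))\psi_x$. Therefore, for $t\ge1$,
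\[
\dot y_x=-y_x/\e-\E\big[(1-2\eta_t(x))h(x,\eta_t)\big]+O(\e).
\]
The last expectation is Lipschitz in $t$. It follows that $\partial_t\bar u_t=\e\E\bb(\eta_t)+O(\e^2)+o(1)$ for $t\ge2$. The total drift before time $2$ is $O(\e)$. So Theorem \ref{t:ode} holds with $f=F_\omega$, where $\omega(s)=s(1-s)$, and Lemma \ref{l:F} concludes the proof.
\end{proof}

\subsection{Logarithmic time scales}
Consider coupled copies with distinct deterministic initial states $\eta_0\le\eta_0'$. Assume either that the model is attractive or that $\eta_0\equiv0$. Then $\xi_t=\eta_t'-\eta_t$ for all $t$. Put $u_t'=\pi(\eta_t')$ and $M_t=\pi(m_t)$. By \eqref{e:diff} for singletons, Lemma \ref{l:flat} applies to $m_t$. In particular
\begin{equation}\label{e:crude}
|\dot M_t|\le C\e M_t .
\end{equation}

\begin{proposition}[Linearisation]\label{p:lin}
Let $t_0=10\gamma^{-1}\log n$. For every $\delta>0$ there is $\sigma>0$ such that the following holds for every $\Lambda$, all small enough $\e$, and large $n$. If $t_0\le t\le\Lambda\log n$ and $v\in[0,1]$ satisfy $\E|u_t-v|+\E|u_t'-v|\le\sigma$, then
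\[
\Big|\frac{\dot M_t}{\e M_t}-f'(v)\Big|\le\delta .
\]
\end{proposition}

\begin{proof}
Fix $S$, let $\e\le1/S$, and put $s=t-2S$. By \eqref{e:crude}, $M_{t'}=(1+O(\e S))M_t$ for $t'\in[s,t]$. Also $M_s\ge n^{-3}$ if $\e\Lambda$ is small. Since $e^{-\gamma s/2}\le n^{-4}$, Lemma \ref{l:flat} and \eqref{e:heat} give
\begin{equation}\label{e:flat}
\pi(|m_s-M_s|)\le C\e M_t .
\end{equation}

\emph{Step 1: removing the perturbation.} We have $\dot M_t=\e\langle g_t\rangle$, with $g_t$ as in \eqref{e:diff}. Duhamel's formula gives
\[
|g_t(A)-\E g_s(A_{2S})|\le C\e\int_0^{2S}H_{t'}Bm_{t-t'}(A)\,dt' .
\]
By \eqref{e:avg}, $\langle g_t\rangle=\langle\E g_s(A_{2S})\rangle+O(\e S)M_t$.

\emph{Step 2: removing late coalescences.} Note that $0\le g_s(W)\le m_s(W)$ for every set $W$. Both $A_{2S}$ and $\tilde A$ are contained in $\{X^z_{2S}:z\in A\}$, and they agree outside the event in \eqref{e:meet}. Using $m_s\le M_s+|m_s-M_s|$, we get
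\[
\E|g_s(A_{2S})-g_s(\tilde A)|\le(Ce^{-\gamma S}+o(1))M_s+H_{2S}|m_s-M_s|(A).
\]
By \eqref{e:avg} and \eqref{e:flat}, replacing $A_{2S}$ with $\tilde A$ costs at most $(Ce^{-\gamma S}+C\e+o(1))M_t$.

\emph{Step 3: decoupling the discrepancy from its surroundings.} By \eqref{e:ind} and telescoping,
\[
\E[g_s(\tilde A)\mid A_S=W]=\sum_{w\in W}\E\big[H_S\xi_s(w)\,F_w(\zeta_s)\big],
\]
where
\[
F_w(\eta,\eta')=\prod_{w'\in W,\,w'<w}H_S\eta'(w')\prod_{w'\in W,\,w'>w}H_S\eta(w').
\]
The function $F_w$ has profile $\ell=\sum_{w'\in W}H_S(w',\cdot)$. By Lemma \ref{l:cov} and \eqref{e:Q}, we have $|\Cov(\xi_s(y),F_w(\zeta_s))|\le R(y)$, where
\[
R=C\int_0^s\big(e^{-\gamma(S+t')/2}+e^{C\e(S+t')}n^{-1/3}\big)\,e^{C\e t'}\,Q_{t'}Bm_{s-t'}\,dt' .
\]
The function $R$ does not depend on $W$ or $w$. By \eqref{e:crude}, $\pi(Q_{t'}Bm_{s-t'})\le Ce^{C\e t'}M_s$. So, for $\e$ and $\e\Lambda$ small,
\[
\pi(R)\le(Ce^{-\gamma S/2}+o(1))M_t .
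\]
Next, $|\E F_w(\zeta_s)-v^{|W|-1}|\le R'(W)$, where $R'=\E|H_S\eta_s-v|+\E|H_S\eta_s'-v|$. The martingale part of $u$ has variance at most $CS\pi_{\max}$ over $[s,t]$, so $\E|u_t-u_s|\le2\e S+o(1)$. The same holds for $u'$. Together with \eqref{e:gap}, this gives
\[
\pi(R')\le\sigma+Ce^{-\gamma S}+C\e S+o(1).
\]
Combining these bounds,
\[
\Big|\E[g_s(\tilde A)\mid A_S=W]-M_s|W|v^{|W|-1}\Big|\le H_SR(W)+H_S|m_s-M_s|(W)+kM_sR'(W).
\]
Now average over $W=A_S$ and apply \eqref{e:avg}. Since $\langle\E|A_S|v^{|A_S|-1}\rangle=(f^S)'(v)$, the three steps and \eqref{e:fS} give
\[
\Big|\frac{\dot M_t}{\e M_t}-f'(v)\Big|\le C\big(\sigma+e^{-\gamma S/2}+\e S\big)+\iota(\e)+o(1).
\]
Choose $\sigma$ and $S$, and then $\e$.
\end{proof}

\begin{corollary}\label{c:block}
For every $\delta>0$ there are $\sigma,\Lambda>0$ such that the following holds for small $\e$ and large $n$, with $L=\Lambda\log n$. If $\E|u_t-v|+\E|u_t'-v|\le\sigma$ for all $t\le L$, then
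\[
|\log(M_L/M_0)-\e f'(v)L|\le\delta\e L .
\]
If also $M_0\ge n^{-1+\delta}$, then with probability $1-o(1)$ the same bound holds with $\pi(\xi_L)$ in place of $M_L$.
\end{corollary}

\begin{proof}
Use \eqref{e:crude} on $[0,t_0]$ and Proposition \ref{p:lin} on $[t_0,L]$. For large $\Lambda$ this gives the first bound, even with $\delta/2$. Lemma \ref{l:cov} with $F=\pi(\xi)$ gives
\[
\Var\pi(\xi_L)\le CLe^{C\e L}\pi_{\max}M_0 .
\]
Since $M_L\ge e^{-C\e L}M_0$, this is $o(M_L^2)$ when $M_0\ge n^{-1+\delta}$ and $\e$ is small.
\end{proof}

We call a time interval of length $L$ a \emph{block}. Since $\Lambda$ does not depend on $\e$, one block is negligible on the scale $\e^{-1}\log n$ when $\e$ is small. For fixed $\e$, only boundedly many blocks are needed on that scale, so errors $o(1)$ can be summed. In the proofs below $\delta$ is decreased as needed.

\begin{proof}[Proof of Theorem \ref{t:log}(1)]
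Take $\sigma<a$ as in Corollary \ref{c:block}. By Theorem \ref{t:ode}, with probability $1-e^{-cn}$ the density is at most $\sigma/4$ at a fixed time $T/\e$, and it then stays below $\sigma/2$ up to time $e^{cn}$. By the same theorem, every configuration of density at most $\sigma/2$ has $\E u_t\le\sigma$ for $t\le L$.

We apply Corollary \ref{c:block} with $v=0$, comparing the process with the all-zero configuration. As long as the density stays below $\sigma/2$, each block multiplies its expectation by at most $e^{-\e(\lambda_0-\delta)L}$. After a further time $(1+\delta)\log n/(\e(\lambda_0-\delta))+L$, this expectation is at most $n^{-1-\delta}=o(\min_x\pi(x))$. Markov's inequality gives extinction, and hence the upper bound.

If $u_0\ge\delta$, Theorem \ref{t:ode} also bounds $u_{T/\e}$ below by a positive constant. As long as the density is at least $n^{-1+\delta}$, each block multiplies it by at least $e^{-\e(\lambda_0+\delta)L}$, with probability $1-o(1)$. This gives the lower bound.
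\end{proof}

For the rest of this subsection the hypotheses of Theorem \ref{t:log}(2) are in force. We put $J=(v-\sigma,v+\sigma)$.

\begin{lemma}\label{l:sep}
For every $\delta>0$ there is $\sigma>0$ such that the following holds for small $\e$. If $\pi(\xi_0)\ge n^{-\alpha}$ with $0<\alpha\le3/4$, then with probability $1-o(1)$ at least one of $u_t,u_t'$ is outside $J$ at some time before $(\alpha+\delta)\log n/(\e\lambda_*)$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{c:block} with a tolerance $\delta'$ much smaller than $\delta$, and let $5\sigma$ be the constant it provides. Call $\eta$ \emph{slow} if $|\E_\eta u_t-v|\le2\sigma$ for all $t\le L$.

By Lemma \ref{l:conc}, $\Var_\eta(u_t)=o(1)$ for $t\le L$. So a copy that is not slow at the start of a block is outside $J$ at some time in that block, with probability $1-o(1)$. If both copies are slow, Corollary \ref{c:block} applies. Then $\pi(\xi)$ grows over the block by a factor at least $e^{\e(\lambda_*-\delta')L}$, with probability $1-o(1)$. Since $\pi(\xi)\le1$, this growth cannot continue for longer than $\alpha\log n/(\e(\lambda_*-\delta'))$.
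\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}(2)]
By part (1), it suffices to show that from any $\eta$ with $\pi(\eta)\in J$, the density leaves $J$ by time $1+(\frac12+3\delta)\log n/(\e\lambda_*)$ with probability $1-o(1)$. We construct many ordered copies, each having almost the law of the true process. Lemma \ref{l:sep} will allow at most one of them to stay in $J$.

Let $Z$ be the set of vertices $x\notin\eta$ that have an out-neighbour $y(x)\in\eta$. A stationary walk is outside $\eta$ at time $0$ and inside $\eta$ at time $t$ with probability at least $u_0(1-u_0)-Ce^{-\gamma t}$. This probability is also at most $t\,\pi(Z)$. Hence $\pi(Z)\ge c$.

Fix an integer $N$ and put $\theta=n^{-1/2-\delta}$. During $[0,1]$, add $N$ independent families of extra arrows, each of rate $\theta$ per vertex, with targets drawn from $P$. An extra arrow is used only if it turns a $0$ into a $1$. For $0\le i\le N$, let $\eta^{(i)}$ use the common graphical representation together with the first $i$ extra families. These copies are ordered.

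The flip rates of $\eta^{(i)}$ lie between $c(x,\cdot)$ and $(1+N\theta)c(x,\cdot)$. So the relative entropy of its path law with respect to that of $\eta^{(0)}$ is at most $Cn(N\theta)^2=o(1)$. By Pinsker's inequality, the two laws are at total variation distance $o(1)$.

Fix $i<N$. For $x\in Z$, consider the event that during $[0,1]$ the vertex $y(x)$ is not updated, and the only update of $x$ is an arrow of family $i+1$ pointing to $y(x)$. This event has probability between $c\theta$ and $\theta$. It implies $\eta^{(i)}_1(x)<\eta_1^{(i+1)}(x)$. Each such event is independent of all but boundedly many of the others. Since $\pi_{\max}=o(\theta)$, Chebyshev's inequality gives
\[
\pi\big(\eta_1^{(i+1)}-\eta_1^{(i)}\big)\ge c\theta\ge n^{-1/2-2\delta}
\]
with probability $1-o(1)$.

Let $\mathcal E_i$ be the event that the density of copy $i$ stays in $J$ for the whole time allowed. By Lemma \ref{l:sep}, $\P(\mathcal E_i\cap\mathcal E_j)=o(1)$ for $i\ne j$. Also $\P(\mathcal E_i)=\P(\mathcal E_0)+o(1)$. Therefore $\P(\mathcal E_0)\le1/(N+1)+o(1)$. The choice of $\e$ did not depend on $N$, so $\P(\mathcal E_0)\to0$.
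\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}(3)]
Here $v=1/2$ and $\lambda_0=\lambda_1$. Let $t_*=(1-\delta)\log n/(2\e\lambda_*)$. We first show that, for small $\e$,
\begin{equation}\label{e:var}
\Var_u(u_{t_*})=o(1)\qquad\text{uniformly in }u .
\end{equation}
Fix $\delta'$ much smaller than $\delta$. Let $\eta_0\le\eta_0'$ differ at a single vertex, and let $L=\Lambda\log n$. For $t\le L$ we have $M_t=o(1)$ and $\Var(u_t)=o(1)$. So Proposition \ref{p:lin} applies with $\E u_t$ as the reference density. For large $\Lambda$ it gives
\[
\log(M_L/M_0)\le\e\int_0^L\E f'(u_t)\,dt+2\delta'\e L .
\]
Choose a neighbourhood of $\{0,\frac12,1\}$ on which $f'\le\lambda_*+\delta'$. Once the density is outside it, Theorem \ref{t:ode} shows that it comes close to $0$ or $1$ within time $C(\delta')/\e$, and then stays in the neighbourhood up to time $e^{cn}$. This fails with probability at most $e^{-cn}$. Hence, for large $n$,
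\[
M_L\le e^{\e(\lambda_*+4\delta')L}M_0 .
\]
By telescoping, this bound extends to all ordered pairs. Iterating it, and using \eqref{e:crude} on the last incomplete block, we see that $\eta\mapsto\E_\eta u_t$ has profile $e^{C\e L}e^{\e(\lambda_*+4\delta')t}\pi$. Use this profile in place of $\ell Q_s$ in \eqref{e:qv}, and apply the Efron--Stein inequality to the initial opinions. We get
\[
\Var_u(u_{t_*})\le(3t_*+1)\,e^{C\e L}\,e^{2\e(\lambda_*+4\delta')t_*}\,\pi_{\max},
\]
which proves \eqref{e:var}.

Under $\P_{1/2}$, symmetry and \eqref{e:var} show that $u_{t_*}\to1/2$ in probability. So $\eta_{t_*}$ contains a set of ones, and a set of zeros, each of density between $1/4$ and $1/3$. By attractiveness and part (1), both opinions survive for a further time $(\lambda_0^{-1}-\delta)\e^{-1}\log n$. This is the lower bound.

By attractiveness, it remains to consider $u=\frac12+n^{-1/2+\delta}$. Couple $\eta_0\le\eta_0'$ with independent coordinates and with Bernoulli$(1-u)$ and Bernoulli$(u)$ marginals. Then $\pi(\xi_0)\ge n^{-1/2+\delta}$ with probability $1-o(1)$. By Lemma \ref{l:sep} with tolerance $\delta/2$, one of the two densities leaves $J$ before time $t_*$. By Theorem \ref{t:ode}(2), it is then at distance at least $\sigma/2$ from $1/2$ at time $t_*$.

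On the other hand, both densities are concentrated at time $t_*$, by \eqref{e:var}. Their means satisfy $\E u'_{t_*}=1-\E u_{t_*}\ge1/2$. It follows that $u'_{t_*}\ge\frac12+\sigma/3$ with probability $1-o(1)$. Part (1) then gives consensus on $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:q}(2)]
The $(1+\e)$-voter model is attractive and symmetric. By Lemma \ref{l:F}, its reaction function is $-F_\omega$ with $\omega(s)=s\log(1/s)$, which satisfies the hypotheses of Theorem \ref{t:log}. Apply that theorem together with Proposition \ref{p:gap}.
\end{proof}

\subsection{Exponential time scales}
We now fix an arbitrary $q\in(0,1)$, and constants may depend on $q$. The model is attractive. It has the form \eqref{e:rates} with $\e=1$ and $h=\psi^q-\psi\in[0,1]$, so Lemma \ref{l:conc} applies. Put $w(\eta)=|\eta|$ in the DCM, and $w(\eta)=\sum_xd_x\eta(x)$ in the CM.

\begin{proposition}\label{p:grow}
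There are arbitrarily small $\sigma>0$ for which the following holds w.h.p., with some constants $T,c>0$. For every $\eta$ with $w(\eta)\ge\sigma n$ there is $t\in[1,T]$ such that $\E_\eta w(\eta_t)\ge(1+c)\sigma n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:q}(1)]
Take $\sigma\le\delta$ in Proposition \ref{p:grow}. By Lemma \ref{l:conc}, from any $\eta$ with $w(\eta)\ge\sigma n$ we have $w(\eta_t)\ge\sigma n$ at the corresponding time $t\ge1$, with probability $1-e^{-cn}$. Repeating this $e^{cn/2}$ times shows that the ones survive. By symmetry, so do the zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grow} for the CM]
Put $\mathcal J(d,j)=d^{1-q}j^q-j$ and $\mathcal J_1=\mathcal J(3,1)>0$. For integers $d\ge3$ and $1\le j\le d$, we claim that
\begin{equation}\label{e:LP}
\tfrac14(6-2j)\,\mathcal J_1\le\mathcal J(d,j)\le\tfrac14(3d-6+j)\,\mathcal J_1 .
\end{equation}
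The lower bound holds because $\mathcal J$ is nonnegative, increasing in $d$ and concave in $j$. For the upper bound, write $\mathcal J(d,j)=j((d/j)^{1-q}-1)$ and distinguish four cases.
\begin{itemize}
\item If $d/j\ge3$, concavity gives $\mathcal J\le\mathcal J_1(d-j)/2$. This suffices because $d+3j\ge6$.
\item If $d/j\le3$ and $j\le d-2$, then $\mathcal J\le j\mathcal J_1$, which suffices.
\item If $j=d-1$, convexity of the exponential gives $\mathcal J\le\mathcal J_1\,j\log(1+1/j)/\log3\le\mathcal J_1$, which suffices.
\item If $j=d$, then $\mathcal J=0$.
\end{itemize}

Let $j_x$ be the number of discordant edges at $x$, and let $\partial\eta$ be the set of zeros adjacent to $\eta$. Let $R(\eta)$ count the vertices $x\in\eta$ with $j_x=0$. Since $\sum_{\partial\eta}j_x=\sum_\eta j_x$, the drift of $w$ equals
\[
\sum_{x\in\partial\eta}\mathcal J(d_x,j_x)-\sum_{x\in\eta}\mathcal J(d_x,j_x).
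\]
We apply \eqref{e:LP}. When $j_x=0$, its upper bound holds with a slack of at least $3\mathcal J_1/4$. Writing $e(\eta)$ for the number of edges with at least one endpoint in $\eta$, we find that the drift is at least
\[
\tfrac14\mathcal J_1\big[\,3R(\eta)+6\big(|\eta\cup\partial\eta|-e(\eta)\big)\big].
\]
By Lemma \ref{l:sparse}, for any $\theta>0$ this is at least $cR(\eta)-C\theta|\eta|$, provided that $|\eta|/n$ is small enough.

By attractiveness we may assume that $\sigma n\le w(\eta)\le\sigma n+\Delta$. For $t\le1$ we have $\E|\eta_t|\le C|\eta|$. By Lemma \ref{l:conc}, $|\eta_t|\le C\sigma n$ except with probability $e^{-cn}$. So for small $\sigma$ the drift bound applies to $\eta_t$.

For $x\in\eta$, consider the event that $x$ is not updated during $[0,1]$, while each of its other neighbours is updated exactly once, by copying $x$ before time $1/2$. It has probability at least $c$. Hence $\E R(\eta_t)\ge c|\eta|$ for $t\in[\frac12,1]$. Integrating the drift,
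\[
\E w(\eta_1)\ge w(\eta)+(c-C\theta)|\eta|-o(1).
\]
Choose $\theta$ small, and then $\sigma$.
\end{proof}

On digraphs we instead follow the spread of an opinion along paths.

\begin{lemma}\label{l:path}
Let $z_j\to\dots\to z_0$ be a path of distinct vertices in the DCM, with $j\ge1$ and $\eta_0(z_0)=1$. Then
\[
\int_0^{Cj}\P(\eta_t(z_j)=1)\,dt\ge\frac12(1+c)^j\prod_{i=1}^j\frac1{d^+_{z_i}} .
\]
\end{lemma}

\begin{proof}
By attractiveness, $(\eta_t(z_i))_i$ dominates the following process $(Y_i)_i$, started from $(1,0,\dots,0)$. The coordinate $Y_0$ jumps to $0$ at rate one and stays there. For $i\ge1$, put $d=d^+_{z_i}$, $a=d^{-q}$ and $b=(1-1/d)^q\ge1/2$. Then $Y_i$ jumps up at rate $aY_{i-1}$. It jumps down at rate $b$ if $Y_{i-1}=1$, and at rate $1$ otherwise.

The whole process dies out within a time dominated by a sum of $j+1$ standard exponentials. Hence $\P(Y_j(t)=1)\le2^{j+1}e^{-t/2}$. Let $I_i$ and $I_i'$ be the expected total times during which $Y_i=1$ and $Y_{i-1}=Y_i=1$, respectively. Equating the expected numbers of upward and downward jumps of $Y_i$ gives
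\[
aI_{i-1}=I_i+\beta I_i',\qquad\beta=a+b-1>0 .
\]
The pair $(Y_{i-1},Y_i)$ enters $(0,1)$ from $(1,1)$ at rate at least $1/2$, and leaves $(0,1)$ at rate at most $2$. Therefore $I_i'/2\le2(I_i-I_i')$, that is, $I_i'\le\frac45I_i$. It follows that
\[
\frac{I_i}{I_{i-1}}\ge\frac a{1+4\beta/5}\ge\frac{(1+c)a}{a+b}=\frac{1+c}{1+(d-1)^q}\ge\frac{1+c}d .
\]
Finally, $I_0=1$, and for large $C$ the times after $Cj$ contribute at most $\Delta^{-j}/2$ to $I_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grow} for the DCM]
We use a union bound over in-neighbourhoods, in the spirit of Chatterjee and Durrett \cite{ChD}. Let $j$ be large and $\sigma=\Delta^{-20j}$.

Explore backwards from a head for $j$ generations. Give each discovered vertex $z$ a weight, equal to the product of $1/d^+$ along its path, including $z$ and excluding the root. Let $X_i$ be the sum over generation $i$ of $d^-_z$ times the weight of $z$, with $X_0=1$.

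First suppose that tails are drawn independently and uniformly. Then $X_i$ is a martingale of mean one, because $\sum_z(d_z^+/m)(d_z^-/d_z^+)=1$. Weights in generation $i$ are at most $2^{-i}$, so the $i$-th increment has variance at most $C2^{-i}$. By the Paley--Zygmund inequality, $\P(X_i\ge1/2)\ge c$ for all $i$. Generation $i=\lfloor\sqrt j\rfloor$ has at least $2^i$ heads, each of weight at least $\Delta^{-i}$, and their subtrees are independent. Thus
\[
\P\big(X_j<\tfrac12\Delta^{-\sqrt j}\big)\le(1-c)^{2^{\lfloor\sqrt j\rfloor}} .
\]

Now fix $W$ with $|W|=\lceil\sigma n\rceil$. Explore in turn from two heads of each vertex of $W$, coupling each exploration with the independent one above. An exploration \emph{fails}, and is stopped, if it draws a tail of a vertex that lies in $W$ or has already been discovered. It also fails if $X_j<\frac12\Delta^{-\sqrt j}$. Given the past, failure has probability at most
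\[
C\Delta^{2j}\sigma+(1-c)^{2^{\lfloor\sqrt j\rfloor}}\le\sigma^{4/5}
\]
for large $j$. So at least $3|W|/2$ of the $2|W|$ explorations fail with probability at most $4^{|W|}\sigma^{6|W|/5}$. There are at most $(e/\sigma)^{|W|}$ sets $W$. Hence w.h.p.\ every such $W$ has at least $|W|/2$ successful explorations, and these are vertex-disjoint trees.

By attractiveness we may assume that $\eta=W$. Sum Lemma \ref{l:path} over the last generations of the successful explorations. This gives
\[
\int_0^{Cj}\E|\eta_t|\,dt\ge\tfrac18(1+c)^j\Delta^{-\sqrt j-1}|W| .
\]
The interval $[0,1]$ contributes at most $C|W|$. For large $j$ there is therefore $t\in[1,Cj]$ with $\E|\eta_t|\ge2|W|$.
\end{proof}

\end{document}
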